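\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Dynamics of the Schwarz potential]{A short proof of the dynamics of singularities of the Schwarz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Lundberg showed that a family of domains in $\R^n$ is a Laplacian growth exactly when the time derivative of its Schwarz potential is $-n$ times the pressure, so that singularities in the ``oil domain'' are stationary. We prove this by dividing by the square of a defining function. One calculation gives both implications, allows the boundary velocity to vanish, and covers elliptic growth.

We also replace the $\mathbb{C}^n$ proof of his theorem on rotated Neumann ovals by an application of the mean value property. This argument does not need axial symmetry.
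\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_t\subset\R^n$, $n\ge2$, be a family of domains containing a point $x_0$. Write $\nu$ for the outer unit normal of $\Gamma_t=\pd\Omega_t$ and $V$ for the velocity of $\Gamma_t$ in that direction. The family is a \emph{Laplacian growth} with pressure $P(x,t)$ and a sink of rate $Q$ at $x_0$ if
\begin{equation}\label{LG}
\left\{
\begin{array}{l}
P=-QK(x-x_0)+H(x,t),\quad \Delta H=0 \text{ in } \Omega_t,\\
P=0 \text{ on } \Gamma_t,\\
V=-\pd_\nu P \text{ on } \Gamma_t.
\end{array}\right.
\end{equation}
Here $-\Delta K=\delta$, and $\Delta$ and $\nabla$ act on $x$ only. Solutions are classical: $H$ is continuous in $(x,t)$ and, for each $t$, is $C^1$ up to $\Gamma_t$.

In the plane, this problem is encoded in the equation $S_t=-4\pd_zP$ for the Schwarz function $S$ of $\Gamma_t$. The equation is connected with the work of S. Richardson \cite{Rich} and R. F. Millar; see the account by S. Howison \cite{How}. In higher dimensions the part of $S$ is played by the Schwarz potential $w$ of D. Khavinson and H. S. Shapiro \cite{KhSh}. The main theorem of E. Lundberg's paper \cite[Theorem 2.1]{Lu} states that Laplacian growth is equivalent to $w_t=-nP$.

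The proof in \cite{Lu} finds the Cauchy data of $w_t$ by two separate arguments. The first differentiates along the path of a boundary point. The second introduces the time $T(x)$ at which the boundary reaches $x$, expresses $\nabla T$ through the pressure, and compares two parallel gradients. This requires $V\neq0$, and the converse implication is left to the reader. An older approach integrates the pressure in time. This is the Baiocchi transform, used by C. M. Elliott and V. Janovsk\'y \cite{EJ} and B. Gustafsson \cite{Gus} to turn Hele-Shaw flow into an obstacle problem. For obstacle problems, and with much less regularity than is assumed here, S. Serfaty and J. Serra \cite[Proposition 3.1]{SS} obtain the counterpart of formula (\ref{data}) below from difference quotients and the Hessian on the free boundary.

Our proof consists of writing
$$\tfrac12|x|^2-w=h\phi^2,$$
where $\phi$ defines the moving boundary. The Laplacian of this equation gives $h$ on the boundary, and its time derivative then gives both Cauchy data of $w_t$. We need no paths, arrival time, or weak formulation. Such a factorization is a familiar device for Cauchy's problem. It explains, for instance, the known fact that $w$ is singular at complex characteristic points \cite[Proposition 11.3]{DK}. Our only addition is to let it depend on time.

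In Section 2, we prove the main theorem and its version for elliptic growth. In Section 3, we give a short proof of the other theorem established in \cite{Lu}, which locates the singularities of $w$ for a rotated Neumann oval. Results of \cite{Lu} are numbered as in the arXiv version, and none of them is used.

\section{Dynamics of Singularities}

\subsection{The Schwarz potential}\label{sec:SP}

As in \cite{Lu}, the boundary is nonsingular and analytic, with analytic dependence on time. That is, near each point of the moving boundary there is a real-analytic $\phi(x,t)$ with $\nabla\phi\ne0$ and $\Omega_t=\{\phi(\cdot,t)<0\}$. Then
$$\nu=\nabla\phi/|\nabla\phi|,\qquad V=-\phi_t/|\nabla\phi|.$$
The \emph{Schwarz potential} $w(\cdot,t)$ of $\Gamma_t$ is the solution of
\begin{equation}\label{CP}
\Delta w=0 \text{ near }\Gamma_t,\qquad w=\tfrac12|x|^2 \text{ and } \nabla w=x \text{ on }\Gamma_t .
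\end{equation}
We use the same two standard facts about this problem as \cite{Lu}.

\emph{Existence.} Since $\nabla\phi\neq0$, the surface $\{\phi=0\}$ in $(x,t)$-space is non-characteristic for $\Delta$. The Cauchy--Kovalevskaya Theorem therefore gives a solution $w$ that is analytic in $(x,t)$.

\emph{Uniqueness.} Let $N$ be a ball meeting $\Gamma_t$. If $f$ is harmonic in $N\cap\Omega_t$ and $C^1$ up to $\Gamma_t$, with $f=\pd_\nu f=0$ on $N\cap\Gamma_t$, then $f\equiv0$. (By Green's formula and Weyl's lemma, its extension by zero is harmonic in $N$, and this extension vanishes on an open set.)

Each point of the moving boundary lies in a product $N\times J$ of a ball and a time interval such that $\phi$ and $w$ are analytic there, $x_0\notin N$, and $N$ meets $\Gamma_t$ for all $t\in J$. We work in any such product.

\subsection{Laplacian growth}

\begin{thm}[Lundberg]\label{main}
Let $\Omega_t$ and $w$ be as above, and let $P$ have the form given in the first line of (\ref{LG}). Then $\Omega_t$ is a Laplacian growth with pressure $P$ if and only if
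\begin{equation}\label{DS}
w_t=-nP
\end{equation}
in $\Omega_t$ near $\Gamma_t$, and hence by continuation throughout $\Omega_t\setminus\{x_0\}$.

In that case the singularities of $w$ in the oil domain do not depend on time, except for the strength of the one at $x_0$. Precisely, for $s,t\in J$, let $D$ be the interior of the set of points lying in $\Omega_\tau$ for all $\tau$ between $s$ and $t$. Then
\begin{equation}\label{sing}
w(x,t)-w(x,s)-nQ(t-s)K(x-x_0)
\end{equation}
extends from $N\cap D$ to a harmonic function in all of $D$.
\end{thm}

\emph{Remark 1:} Thus $w(\cdot,s)$ and $w(\cdot,t)$ can be continued along exactly the same paths in $D\setminus\{x_0\}$, and they have the same singular parts away from $x_0$. For shrinking domains and $s<t$, the set $D$ is just $\Omega_t$.

\emph{Remark 2:} The proof of the equivalence uses only that $P$ is harmonic near the boundary. It applies unchanged to several sinks and sources, to multipoles, and to a sink at infinity. This includes flows in which $V$ changes sign, as it does when a source balances a sink.

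\begin{proof}
By (\ref{CP}), the analytic function $\frac12|x|^2-w$ vanishes with its gradient on $\{\phi=0\}$. Taking $\phi$ as one of the space coordinates, we see from Taylor's formula that
$$\tfrac12|x|^2-w=h\phi^2$$
with $h$ analytic in $(x,t)$. Apply $\Delta$ and $\pd_t$ to this equation:
$$n=2h|\nabla\phi|^2 \ \text{ on }\Gamma_t,\qquad\quad w_t=-2h\phi_t\,\phi-h_t\,\phi^2 .$$
Therefore, for any analytic motion of the boundary,
\begin{equation}\label{data}
w_t=0\quad\text{and}\quad \pd_\nu w_t=-2h\phi_t|\nabla\phi|=nV\qquad\text{on }\Gamma_t .
\end{equation}
So the harmonic function $w_t+nP$ has Cauchy data $nP$ and $n(V+\pd_\nu P)$. By uniqueness, it vanishes in $N\cap\Omega_t$ if and only if these data vanish. That is the pair of boundary conditions in (\ref{LG}).

Integrating (\ref{DS}) in time shows that (\ref{sing}) equals $-n\int_s^tH(x,\tau)\,d\tau$ on $N\cap D$. This integral is harmonic in $D$.
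\end{proof}

\subsection{Elliptic growth}

Let the filtration coefficient $\lambda(x)$ and the porosity $\rho(x)$ be positive and analytic near the boundary, and put $L=\operatorname{div}(\lambda\rho\nabla\,\cdot\,)$. In an \emph{elliptic growth} the pressure satisfies $LP=0$ away from the sink, and the boundary conditions are $P=0$ and $V=-\lambda\pd_\nu P$. Fix an analytic solution $q(x)$ of $Lq=n\rho$. The generalized Schwarz potential $u(\cdot,t)$ solves $Lu=0$ near $\Gamma_t$, with $u=q$ and $\nabla u=\nabla q$ on $\Gamma_t$.

Both facts of Section \ref{sec:SP} hold for $L$. In place of Weyl's lemma, one uses that weak solutions of a homogeneous elliptic equation with analytic coefficients are analytic \cite[Theorem 8.6.1]{Hor}. The following is \cite[Theorem 2.2]{Lu}.

\begin{thm}[Lundberg]\label{elliptic}
Suppose $P$ is $C^1$ up to $\Gamma_t$ and satisfies $LP=0$ in $\Omega_t$ away from the sink. Then $\Omega_t$ is an elliptic growth with pressure $P$ if and only if $u_t=-nP$ in $\Omega_t$ near $\Gamma_t$.
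\end{thm}

\begin{proof}
Write $q-u=h\phi^2$. Applying $L$ gives $n=2\lambda h|\nabla\phi|^2$ on $\Gamma_t$, so (\ref{data}) becomes $u_t=0$, $\pd_\nu u_t=nV/\lambda$. Thus $u_t+nP$ is annihilated by $L$ and has Cauchy data $nP$ and $n(V+\lambda\pd_\nu P)/\lambda$. Uniqueness finishes the proof.
\end{proof}

\section{The Schwarz potential of a Neumann oval in $\R^n$}

To apply Theorem \ref{main} to a given family, one has to locate the singularities of $w$. For the surface obtained by rotating C. Neumann's oval, L. Karp \cite{Karp} did this in $\R^4$. Lundberg \cite[Theorem 4.3]{Lu} showed in every dimension that they lie on a segment. His proof passes to $\mathbb{C}^2$ and pushes the local extension theorems of Zerner and of Ebenfelt, Khavinson and Shapiro along ``globalizing families''. We stay in $\R^n$ and write the domain as a superposition of spheres. That such quartics are envelopes of spheres is classical, going back to T. Moutard and G. Darboux.

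Fix $a>0$ and $\alpha,\beta\geq0$. Define $A:\R^n\to\R^2$ by $Ax=(\alpha x_1,\beta x_2)$, and let
$$\Omega=\{0\}\cup\{x:|x|^4<a^2|x|^2+4|Ax|^2\},\qquad E=\{A^T\omega:\omega\in\R^2,\ |\omega|\le1\}.$$
The boundary $\Gamma$ of $\Omega$ is the analytic radial graph $|x|^2=a^2+4|A\theta|^2$, where $\theta=x/|x|$. The set $E$ is a filled, possibly degenerate, ellipse in the $x_1x_2$-plane.

\begin{thm}\label{Neumann}
The Schwarz potential of $\Gamma$ continues harmonically throughout $\Omega\setminus E$.
\end{thm}

\emph{Remark:} For $\alpha=1$ and $\beta=0$, the set $E$ is the segment $[-1,1]$ of the $x_1$-axis, and this is \cite[Theorem 4.3]{Lu}.

\begin{proof}
Put $b=a^2$ and $g(x)=|x|^2-4|Ax|^2/|x|^2$, so that $\Omega\setminus\{0\}=\{g<b\}$. For $\zeta\in\R^2$, let $m=1+|\zeta|^2$ and
$$B_\zeta=\{x: m|x|^2-4\zeta\cdot Ax<b\}.$$
This is the ball with center $c=2A^T\zeta/m$ and radius $r=(|c|^2+b/m)^{1/2}$. Completing the square in $\zeta$, for $x\neq0$,
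$$m|x|^2-4\zeta\cdot Ax=g(x)+|x|^2\,\Bigl|\zeta-\frac{2Ax}{|x|^2}\Bigr|^2 .$$
Hence $B_\zeta\subset\Omega$. The centers $c$ fill $E$, so $E\subset\Omega$. Also, for fixed $x\neq 0$, the set $\{\zeta:x\in B_\zeta\}$ is a disk of area $\pi(b-g(x))_+/|x|^2$. If $f$ is harmonic near $\overline\Omega$, Fubini's Theorem now gives
$$\pi\int(b-g)_+\,f\,dx=\int_{\R^2}\int_{B_\zeta}|x|^2f\,dx\,d\zeta .$$
Differentiate in $b$. Since $dr/db=1/(2mr)$,
$$\pi\int_\Omega f\,dx=\int_{\R^2}\frac1{2mr}\int_{\pd B_\zeta}|x|^2f\,dS\,d\zeta .$$
This step is justified by dominated convergence. Indeed, $|x|\le2r$ on $\pd B_\zeta$ and $r^2=O(1/m)$, so the last integrand in $\zeta$ is $O(m^{-1-n/2})$, locally uniformly in $b$.

On $\pd B_\zeta$ we have $|x|^2=|c|^2+r^2+2r\,c\cdot\nu$. Let $\sigma$ be the area of the unit sphere. The divergence theorem and the mean value property give
$$\int_{\pd B_\zeta}f\,dS=\sigma r^{n-1}f(c),\qquad \int_{\pd B_\zeta}f\nu\,dS=\int_{B_\zeta}\nabla f\,dx=\frac{\sigma r^n}{n}\nabla f(c).$$
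We arrive at the quadrature formula
\begin{equation}\label{QF}
\int_\Omega f\,dx=\frac{\sigma}{2\pi}\int_{\R^2}\frac{r^{n-2}}{m}\Bigl[(|c|^2+r^2)f(c)+\frac{2r^2}{n}\,c\cdot\nabla f(c)\Bigr]d\zeta ,
\end{equation}
whose weights are integrable and whose nodes $c$ all lie in $E$.

The rest is the standard passage from a quadrature formula to the Schwarz potential \cite[Ch. 4]{Shapiro}. Let $\Phi(y)$ and $\Psi(y)$ be the left and right sides of (\ref{QF}) for $f=K(y-\cdot)$. The Newtonian potential $\Phi$ is $C^1$ in $\R^n$ and satisfies $\Delta\Phi=-1$ in $\Omega$, while $\Psi$ is harmonic off $E$. They agree outside $\overline\Omega$, so $\Phi-\Psi$ vanishes with its gradient on $\Gamma$. Hence
$$\tfrac12|y|^2+n\bigl(\Phi(y)-\Psi(y)\bigr)$$
is harmonic in $\Omega\setminus E$ and has the Cauchy data (\ref{CP}). By uniqueness, it continues the Schwarz potential.
\end{proof}

\section{Concluding remarks}

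{\bf 1.} Let $a$ vary with time in Section 3, keeping $\alpha$ and $\beta$ fixed. By (\ref{data}), the function $P=-w_t/n$ satisfies both boundary conditions in (\ref{LG}). The flow is thus driven by sinks and dipoles on the fixed set $E$, with strengths given by the time derivatives of the weights in (\ref{QF}). For $n=3$ and $\beta=0$, this driving mechanism was approximated numerically in \cite[Section 5]{Lu}.

{\bf 2.} Conjecture 4.4 of \cite{Lu} concerns the domain
$$(x^2+y^2+z^2)^2<a_1^2x^2+a_2^2y^2+a_3^2z^2,\qquad a_1>a_2>a_3>0,$$
and predicts that the singularities are confined to a Neumann oval in the plane $z=0$. This is our $\Omega$ with $a=a_3$, $\alpha^2=(a_1^2-a_3^2)/4$ and $\beta^2=(a_2^2-a_3^2)/4$. The coefficients of the oval are printed there as $1/(4(a_j^2-a_3^2))$, which do not scale correctly under dilations. We read them as $(a_j^2-a_3^2)/4$ and take the oval to be closed, so that it is $\{(x^2+y^2)^2\le\alpha^2x^2+\beta^2y^2\}$. This set contains $E$ by the Cauchy--Schwarz inequality. In this reading, Theorem \ref{Neumann} proves the conjecture, with the smaller set $E$ in place of the oval.

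\end{document}
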